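\documentclass[12pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\CI}{\mathcal{C}^{\infty}}
\newcommand{\pa}{P_{\alpha}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\pv}{p.v.}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
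\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Aharonov--Bohm diffraction in the general case]{Aharonov--Bohm diffraction for arbitrary solenoids, boundary conditions and directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the singularities of the Aharonov--Bohm wave propagator on $\RR^2$ for any finite set of solenoids, any self-adjoint extension and all directions. The propagator is an exact, locally finite sum over polygonal geodesics. We compute the diffraction coefficient of every extension, and show that forward diffraction by collinear solenoids is governed by the signs of a Brownian bridge. The wave trace formula follows in the same generality.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\{s_1,\dots,s_N\}\subset\RR^2$, let $(r_a,\theta_a)$ be polar coordinates centered at $s_a$, and put $X=\RR^2\setminus S$. The subject of this paper is the wave equation for the magnetic Hamiltonian
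\[
\pa=\Big(\frac1i\nabla-\vec A\Big)^2,\qquad \vec A=-\sum_{a=1}^N\alpha_a\nabla\theta_a,\qquad 0<\alpha_a<1 .
\]
It describes a charged particle among $N$ infinitely thin parallel solenoids; the integer parts of the fluxes have been removed by a gauge transformation. The magnetic field vanishes on $X$, but the holonomy of $\vec A$ is nontrivial \cite{AB}. On $\CI_c(X)$ the operator has deficiency indices $(2N,2N)$. We let $P$ be any self-adjoint extension, and write $E(t,x,y)$ for the Schwartz kernel of $\sin(t\sqrt P)/\sqrt P$.

A wave front that hits a solenoid continues on its way and also produces a circular diffracted front. Yang \cite{Y21} proved that the diffracted front is conormal and computed its principal symbol, under three restrictions: there is one solenoid, $P$ is the Friedrichs extension, and the forward direction, where the two fronts meet, is excluded. We remove all three restrictions at once.

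Singularities travel along \emph{geodesics}, which here are polygonal paths with vertices in $S$. Every solenoid met by the path counts as a vertex. A vertex is \emph{straight} if the path passes through it undeflected, and is a \emph{corner} otherwise. If the boundary condition couples different solenoids, the path may also jump between them in zero time, and a jump counts as a corner. The corners cut a geodesic $\gamma$ into \emph{sides}. Precise definitions are in Section \ref{s:prelim}.

Three quantities enter the result. The first is the holonomy $h_\gamma$ of $\vec A$ along $\gamma$. The second is the \emph{diffraction coefficient} $d$ of a corner, which depends on the extension and is given in \eqref{e:d}. The third belongs to a side of length $L$ whose straight vertices have fluxes $\alpha_{(j)}$ and lie at distances $t_j$ from its initial point:
\begin{equation}\label{e:Xi}
\Xi=\mathbb E\,\exp\Big(i\pi\sum_j\alpha_{(j)}\sgn \mathsf B(t_j)\Big),
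\end{equation}
where $\mathsf B$ is the Brownian bridge on $[0,L]$. Thus $\Xi=1$ if the side has no straight vertex. We write $\chi_+^p(t)=t_+^p/\Gamma(p+1)$. The set $\cE\subset[0,\infty)$ below is locally finite and depends only on the fluxes and the extension. For the Friedrichs extension $\cE=\{0,\frac12,1,\dots\}$.

\begin{theorem}\label{t:main}
Let $S$ and $P$ be arbitrary and let $x_0,y_0\in X$. For $t>0$ and $(x,y)$ near $(x_0,y_0)$,
\[
E=\sum_\gamma E_\gamma ,
\]
where $\gamma$ runs over the geodesics from $y_0$ to $x_0$ and the sum is finite for bounded $t$. The kernel $E$ is smooth near $(t_0,x_0,y_0)$ unless $t_0$ is the length of such a geodesic.

Let $\gamma$ have length $L_\gamma>0$, $q$ corners, and $m$ straight vertices with fluxes $\alpha_{(1)},\dots,\alpha_{(m)}$. Then $E_\gamma$ is the inverse Laplace transform of the explicit integral \eqref{e:exact}, and the following hold near $(x_0,y_0)$.
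\begin{enumerate}
\item[(i)] Let $L_\gamma(x,y,\sigma)$ be the length of the path obtained by moving the endpoints to $y,x$ and the $j$-th straight vertex by $\sigma_j$ along the left normal. Modulo $\CI$,
\[
E_\gamma\equiv\frac1{2\pi}\int_{\RR^m}\int_\RR e^{i\lambda(t-L_\gamma(x,y,\sigma))}\,e^{i\pi\sum_j\alpha_{(j)}\sgn\sigma_j}\,a(x,y,\sigma,\lambda)\,d\lambda\,d\sigma ,
\]
where $a\sim\sum_{\mu\in\cE}a_\mu(x,y,\sigma)(i\lambda)^{\frac{m-q-1}2-\mu}$ is a polyhomogeneous symbol supported near $\sigma=0$.
\item[(ii)] There is a complete expansion $E_\gamma(t,x_0,y_0)\sim\sum_{\mu\in\cE}c_\mu\,\chi_+^{\frac{q-1}2+\mu}(t-L_\gamma)$. If $L_0,\dots,L_q$ are the lengths of the sides, then
\[
c_0=\frac{(2\pi)^{\frac{q-1}2}}{2}\,h_\gamma\prod_{i=1}^q d_i\prod_{i=0}^q\frac{\Xi_i}{\sqrt{L_i}} .
\]
\item[(iii)] If neither the first nor the last vertex is straight, then $E_\gamma$ is a polyhomogeneous conormal distribution with respect to $\{t=L_\gamma(x,y,0)\}$, and \textup{(ii)} holds at every nearby $(x,y)$ with coefficients smooth in $(x,y)$.
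\end{enumerate}
\end{theorem}

The theorem of \cite{Y21} is the case $N=1$, $q=1$, $m=0$ of (iii) for the Friedrichs extension; see Remark \ref{r:yang}. Our second result concerns the regularized trace $\cW(t)$ of $\cos(t\sqrt P)$, which is defined in Section \ref{s:trace}.

\begin{theorem}\label{t:trace}
Let $S$ and $P$ be arbitrary. For $t>0$, $\cW$ is a smooth function plus a locally finite sum of distributions $\cW_\gamma$, one for each oriented closed geodesic. If $\gamma$ has $q$ corners, length $L_\gamma$ and primitive length $L_\gamma^0$, then $\cW_\gamma$ is smooth for $t\ne L_\gamma$, and
\[
\cW_\gamma\sim\sum_{\mu\in\cE}c_\mu'\,\chi_+^{\frac q2-1+\mu}(t-L_\gamma),\qquad
c_0'=\frac{L^0_\gamma}2\,(2\pi)^{\frac q2}\,h_\gamma\prod_{i=1}^q\frac{d_i\,\Xi_i}{\sqrt{L_i}} .
\]
\end{theorem}

The proof has two parts. We first expand the resolvent as a sum over geodesics, using plane waves with complex directions. In this representation a straight vertex is a bounded singular integral operator, and a change of extension is a finite rank correction. We then move all the vertices of a geodesic simultaneously, which turns each term into an integral with a real convex phase. The idea of moving the singular point is due to Ford, Hassell and Hillairet \cite{FHH} and was adapted to a solenoid in \cite{Y21}. Our identity \eqref{e:comm} is the plane wave form of the commutator formula \cite[Proposition 4.1]{Y21}.

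For one solenoid with the Friedrichs extension the wave kernel is known in closed form; see Fanelli--Zhang--Zheng \cite{FZZ}. The other extensions were classified in \cite{AT,DS} and, for several solenoids, in \cite{CF}. Their scattering matrices for $N=1$ are studied in \cite{PR}. \v S\v tov\'\i\v cek \cite{S89,S91} expanded the Friedrichs Green function of two solenoids, and of chains of solenoids, in an infinite series; see \cite{GS} for its convergence and \cite{HT} for a related series. In the Friedrichs case the series of Section \ref{s:res} is of his type, and we claim no novelty for its form. Yang \cite{Y22} computed the leading singularities of the multiply diffracted propagator and of the half-wave trace, for the Friedrichs extension and with no three solenoids collinear. The later papers \cite{Y23,YZ} keep both hypotheses. On flat surfaces with cone points, orbits with one and with two forward diffractions were treated in \cite{Hi} and \cite{FHH}. The latter uses the intersecting Lagrangian distributions of \cite{MU}, of which the integrals in (i) are analogues with any number of parameters. Forward diffraction is also studied in \cite{BPS} by physical methods, and in \cite{Ta} for the resonances of three and four solenoids.

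To our knowledge, what is new here is the description of the singularities of the propagator and of its trace for non-Friedrichs extensions, and along geodesics with arbitrarily many forward diffractions, including the transition across the shadow boundaries.

\section{Preliminaries}\label{s:prelim}

For $w=\phi+iu\in\CC$ put
\[
e(w)=(\cos w,\sin w)=e(\phi)\cosh u+i\,e(\phi+\tfrac\pi2)\sinh u .
\]
With the bilinear dot product, $x\mapsto e^{-\kappa e(w)\cdot x}$ solves $(-\Delta+\kappa^2)f=0$. Shifting the contour in the usual integral for the Bessel function $K_\rho$ gives, for $\kappa,\ell>0$ and $|\psi|<\pi/2$,
\begin{equation}\label{e:K}
\int_\RR e^{-\kappa\ell\, e(\phi+iu)\cdot e(\phi+\psi)+\rho u}\,du=2e^{-i\rho\psi}K_\rho(\kappa\ell).
\end{equation}

If the open segment from $y$ to $x$ avoids $S$, let $h(x,y)=\exp\big(i\int_y^x\vec A\big)$. The endpoints may lie in $S$, since $\nabla\theta_a$ is orthogonal to the rays from $s_a$. Near $x_0\in X$, multiplication by $h(\cdot,x_0)$ conjugates $-\Delta$ to $\pa$. Near $s_a$, multiplication by $h(\cdot,s_a)$ conjugates the one-solenoid operator with flux $\alpha_a$ to $\pa$.

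\begin{definition}
A \emph{leg} is an oriented segment of positive length whose interior avoids $S$. A \emph{geodesic} $\gamma$ from $y$ to $x$ is a sequence of legs $[p_j,p_j']$, $0\le j\le n$, with $p_0=y$, $p_n'=x$ and all other endpoints in $S$. If $x=y\in X$ we also allow the constant path. We write $l_j$ and $\phi_j$ for the length and the direction angle of the $j$-th leg, and put
\[
L_\gamma=\sum_jl_j,\qquad h_\gamma=\prod_jh(p_j',p_j).
\]
For $1\le j\le n$, the $j$-th \emph{vertex} is the pair $(p_{j-1}',p_j)$. It is
\begin{itemize}
\item a \emph{jump} if $p_{j-1}'\ne p_j$;
\item \emph{straight} if $p_{j-1}'=p_j$ and $e(\phi_{j-1})=e(\phi_j)$;
\item a \emph{turn} otherwise.
\end{itemize}
Jumps and turns are \emph{corners}. A \emph{side} is a maximal run of legs joined by straight vertices. A \emph{closed geodesic} is a cyclic sequence of legs with all endpoints in $S$. It always has a corner. We write $\rep(\gamma)$ for the order of its cyclic symmetry group, and $L_\gamma^0=L_\gamma/\rep(\gamma)$.
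\end{definition}

Let $\cG(x,y)$ be the set of geodesics from $y$ to $x$. At most $N^{2n}$ of them have $n$ vertices, and these have length at least $(n-1)l_*$. Here $l_*$ is the least distance between two solenoids, and $l_*=1$ if $N=1$.

We pass from the resolvent to the propagator by the Laplace transform, which takes $\chi_+^{p-1}$ to $\kappa^{-p}$. An expansion of distributions, written with $\sim$, means that the remainder is as regular as we wish once enough terms are taken.

\begin{lemma}\label{l:laplace}
Let $F$ be a distribution supported in $[0,\infty)$ whose Laplace transform $\hat F$ is holomorphic and polynomially bounded for $\re\kappa\ge\kappa_0>0$. If $\hat F(\kappa)=O(e^{-\kappa t_1})$ for real $\kappa\to\infty$, then $F=0$ for $t<t_1$.
\end{lemma}

\begin{proof}
The function $e^{\kappa t_1}\hat F(\kappa)$ has exponential type and is polynomially bounded on the edges of the two quadrants that form the half-plane. By the Phragm\'en--Lindel\"of principle it is polynomially bounded in the half-plane. The Paley--Wiener theorem gives the claim.
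\end{proof}

\section{Self-adjoint extensions and vertex kernels}\label{s:ext}

Index $\CC^{2N}$ by the pairs $(a,k)$ with $1\le a\le N$ and $k\in\{0,-1\}$. Let $\nu$ and $\Lambda$ be the diagonal matrices with entries $\nu_{a,k}=|k+\alpha_a|\in(0,1)$ and $\pi/\sin\pi\alpha_a$.

Let $\dom_{\min}$ and $\dom_{\max}$ be the minimal and maximal domains of $\pa$. We use their description in \cite[Section 3]{Y21}, localized at each solenoid by the gauge $h(\cdot,s_a)$; see also \cite{CF}. It states that $\dom_{\min}\subset H^2$, and that each $f\in\dom_{\max}$ agrees near $s_a$, modulo $\dom_{\min}$, with
\[
h(\cdot,s_a)\sum_{k=0,-1}\Big(f^+_{a,k}\frac{(r_a/2)^{\nu_{a,k}}}{\Gamma(1+\nu_{a,k})}+f^-_{a,k}\,\Gamma(\nu_{a,k})(r_a/2)^{-\nu_{a,k}}\Big)e^{ik\theta_a}.
\]
The map $f\mapsto(f^+,f^-)\in\CC^{4N}$ is onto, with kernel $\dom_{\min}$. Integration by parts gives
\begin{equation}\label{e:green}
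\la\pa f,g\ra-\la f,\pa g\ra=4\pi\big(\la f^+,g^-\ra-\la f^-,g^+\ra\big).
\end{equation}
Self-adjoint extensions correspond to the Lagrangian subspaces for this form. They are therefore exactly those defined by
\begin{equation}\label{e:bc}
f^-\in\cN,\qquad \Pi f^+=\Theta f^-,
\end{equation}
where $\cN\subset\CC^{2N}$ is a subspace, $\Pi$ is the orthogonal projection onto it, and $\Theta$ is a Hermitian operator on $\cN$. The Friedrichs extension is $\cN=0$. Every extension is bounded below, because the deficiency indices are finite.

With the inverse taken on $\cN$, define
\begin{equation}\label{e:T}
T(\kappa)=\kappa^{\nu}\big(\Theta+\Pi\Lambda\kappa^{2\nu}\Pi\big)^{-1}\Pi\,\kappa^{\nu}.
\end{equation}

\begin{lemma}\label{l:T}
For large $|\kappa|$ with $\re\kappa\ge0$ there is an absolutely convergent expansion $T(\kappa)=\sum_\mu T_\mu\kappa^{-\mu}$, with $\mu$ in a locally finite subset of $[0,\infty)$. Moreover $T_0=\Lambda^{-1/2}\Pi_\infty\Lambda^{-1/2}$, where $\Pi_\infty$ is the limit as $\kappa\to+\infty$ of the orthogonal projection onto $\Lambda^{1/2}\kappa^\nu\cN$.
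\end{lemma}

\begin{proof}
For real $\kappa$, let $Y=O|Y|$ be the polar decomposition of $Y=\Lambda^{1/2}\kappa^\nu|_{\cN}$. Since $\||Y|^{-1}\|\to0$ as $\kappa\to+\infty$,
\[
\Lambda^{1/2}T\Lambda^{1/2}=O\big(1+|Y|^{-1}\Theta|Y|^{-1}\big)^{-1}O^*=OO^*+o(1).
\]
By Cramer's rule, each entry of $T$ is a quotient of finite sums of real powers of $\kappa$. Factor out the leading term of the denominator and expand the geometric series. This gives a convergent expansion with a locally finite set of exponents. No positive power of $\kappa$ occurs, since $T$ is bounded on the real axis. Letting $\kappa\to+\infty$ identifies $T_0$.
\end{proof}

We let $\cE$ be the additive semigroup generated by $0$, $\frac12$ and the exponents in Lemma \ref{l:T}. It is locally finite.

We now define the kernels attached to vertices. For $\beta\notin2\pi\mathbf Z$ put
\[
D_a(u,\beta)=-\frac{\sin\pi\alpha_a}{\pi}\,\frac{e^{-\alpha_au}}{1-e^{i\beta-u}} ,
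\]
and for $\beta\in2\pi\mathbf Z$ put
\[
D_a(u,\beta)=\cos(\pi\alpha_a)\,\delta(u)-\frac{\sin\pi\alpha_a}{\pi}\pv\frac{e^{-\alpha_au}}{1-e^{-u}} .
\]
For $w=\phi+iu$ let
\[
\omega_{a,k}(w)=e^{-(k+\alpha_a)u+ik\phi},\qquad \omega^*_{a,k}(w)=(-1)^ke^{(k+\alpha_a)u-ik\phi}.
\]
A vertex with arrival at $s_a$ in the direction $\phi'$ and departure from $s_b$ in the direction $\phi$ has the kernel
\begin{equation}\label{e:V}
V(u,u')=\delta_{ab}D_a(u-u',\phi-\phi')+\sum_{k,k'}\omega_{b,k}(w)\,T_{(b,k),(a,k')}(\kappa)\,\omega^*_{a,k'}(w'),
\end{equation}
where $w'=\phi'+iu'$. If the boundary condition does not couple different solenoids, then $T$ is block diagonal and $V=0$ at every jump. The \emph{diffraction coefficient} of a corner is the limit of $V(0,0)$ as $\kappa\to\infty$:
\begin{equation}\label{e:d}
d=-\delta_{ab}\,\frac{\sin\pi\alpha_a}{\pi\,(1-e^{i(\phi-\phi')})}+\sum_{k,k'}(-1)^{k'}e^{ik\phi-ik'\phi'}\,(T_0)_{(b,k),(a,k')}.
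\end{equation}

\begin{lemma}\label{l:D}
Fix $a$ and omit it from the notation.
\begin{enumerate}
\item[(a)] Convolution with $D(\cdot,\beta)$ is bounded on $L^2(\RR)$, uniformly in $\beta$. It has strong limits as $\beta\to\pm0$, and
\begin{equation}\label{e:plemelj}
D(\cdot,0)=D(\cdot,\pm0)+e^{\pm i\pi\alpha}\delta .
\end{equation}
\item[(b)] The functions $e^{i\alpha\phi}\omega_k(w)$ and, for $\phi-\phi'\notin2\pi\mathbf Z$, $e^{i\alpha\phi}D(u-u',\phi-\phi')$ are holomorphic in $w$.
\item[(c)] For all $\phi,\phi'$, with $D=D(u-u',\phi-\phi')$,
\begin{equation}\label{e:comm}
\begin{aligned}
(e^{-iw}-e^{-iw'})D&=-\tfrac{\sin\pi\alpha}{\pi}\,\omega_{-1}(w)\,\omega_0^*(w'),\\
(e^{iw}-e^{iw'})D&=-\tfrac{\sin\pi\alpha}{\pi}\,\omega_{0}(w)\,\omega_{-1}^*(w').
\end{aligned}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\beta<2\pi$, the substitution $z=e^{-u}$ gives
\[
\int e^{-i\xi u}D(u,\beta)\,du=-\sin(\pi\alpha)\,\frac{e^{i(\pi-\beta)(\alpha+i\xi)}}{\sin\pi(\alpha+i\xi)} .
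\]
This has modulus at most $2$, because $|\sin\pi(\alpha+i\xi)|\ge\sin(\pi\alpha)\cosh(\pi\xi)$. The strong limits exist by dominated convergence, and \eqref{e:plemelj} follows from $(u\mp i0)^{-1}=\pv u^{-1}\pm i\pi\delta$. Parts (b) and (c) follow by inspection, since the denominator of $D$ is $1-e^{i(w-w')}$. When $\phi=\phi'$, the factors in (c) annihilate the $\delta$ term.
\end{proof}

\section{The resolvent as a sum over geodesics}\label{s:res}

Let $G(\kappa;x,y)$ be the kernel of $(P+\kappa^2)^{-1}$. Throughout, $\kappa_0$ is a large constant depending only on $P$. In this section $\kappa\ge\kappa_0$ is real.

Fix $x_0,y_0\in X$, and let $|x-x_0|\le\frac14\dist(x_0,S)$ and $|y-y_0|\le\frac14\dist(y_0,S)$. For $\gamma\in\cG(x_0,y_0)$, let $v_j$ be the vector of the $j$-th leg after the endpoints have been moved to $y$ and $x$. The angles $\phi_j$ and the vertex kernels $V_j$ remain those of $\gamma$. With $w_j=\phi_j+iu_j$ and $h_\gamma(x,y)=h(x,x_0)h_\gamma h(y_0,y)$, define
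\begin{equation}\label{e:Ggamma}
G_\gamma(\kappa;x,y)=\frac{h_\gamma(x,y)}{4\pi}\int_{\RR^{n+1}}\prod_{j=0}^ne^{-\kappa e(w_j)\cdot v_j}\prod_{j=1}^nV_j(u_j,u_{j-1})\,du .
\end{equation}
For $n=0$ we read this as $\frac1{2\pi}h_\gamma(x,y)K_0(\kappa|x-y|)$, in accordance with \eqref{e:K}.

To estimate these terms, let $L^2_\pm=\{g:e^{\pm|u|}g\in L^2(\RR)\}$. By Lemmas \ref{l:T} and \ref{l:D}(a), and since $\nu_{a,k}<1$, the vertex operators are uniformly bounded from $L^2_+$ to $L^2_-$. The factor belonging to the $j$-th leg satisfies
\[
|e^{-\kappa e(w_j)\cdot v_j}|\le e^{-\frac34\kappa l_j\cosh u_j}\le e^{-\kappa l_j/2}\,e^{-\frac14 l_j\cosh u_j}.
\]
So a leg between two solenoids maps $L^2_-$ to $L^2_+$ with norm $O(e^{-\kappa l_j/2})$, and the factors of the first and last legs have $L^2_+$ norm of that size. Hence, for $n\ge1$,
\begin{equation}\label{e:bound}
|G_\gamma|\le C\,C_0^{\,n}e^{-\kappa L_\gamma/2}.
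\end{equation}
Here $C_0$ depends only on $P$, and $C$ depends also on a lower bound for the distances of $x_0,y_0$ from $S$. We take $\kappa_0$ so large that $N^2C_0e^{-\kappa_0l_*/4}\le\frac12$. Then
\begin{equation}\label{e:tail}
\sum_{n(\gamma)\ge1,\ L_\gamma>t}|G_\gamma|\le Ce^{-\kappa t/4}.
\end{equation}

\begin{proposition}\label{p:res}
There is a neighborhood of $(x_0,y_0)$, independent of $\kappa\ge\kappa_0$, on which $G=\sum_{\gamma\in\cG(x_0,y_0)}G_\gamma$.
\end{proposition}

\begin{proof}
We fix $y$ and construct $G(\kappa;\cdot,y)$ on all of $X$.

\emph{Step 1: the candidate.} Let $\gamma$ be a geodesic from $y_0$ to a solenoid $s_a$, with final direction $\phi_\gamma$. Define $g_\gamma(u_n)$ by the right side of \eqref{e:Ggamma} with $x=x_0=s_a$, omitting the integration in $u_n$. The estimates above give $\sum_\gamma\|g_\gamma\|_{L^2_+}<\infty$.

To each pair $(\gamma,b)$ we attach a \emph{wave} with source $p=s_b$:
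\begin{equation}\label{e:wave}
F(x)=h(x,p)\int e^{-\kappa r\cosh u}f(u,\theta)\,du,\qquad x=p+r\,e(\theta).
\end{equation}
Here $f(\cdot,\theta)=Vg_\gamma$, where $V$ is the vertex operator for arrival at $s_a$ in the direction $\phi_\gamma$ and departure from $s_b$ in the direction $\theta$. We add the \emph{initial wave}
\[
F_0(x)=\frac1{2\pi}h(x,y_0)h(y_0,y)K_0(\kappa|x-y|).
\]
For $|x-y_0|>|y-y_0|$ it has the form \eqref{e:wave}, with $p=y_0$ and $f=\frac1{4\pi}h(y_0,y)e^{\kappa e(\theta+iu)\cdot(y-y_0)}$.

Let $U$ be the sum of all the waves. It is defined off the finitely many lines through two points of $S\cup\{y_0\}$. The part of a wave that comes from $T$ is $h(\cdot,p)$ times a combination of the functions $K_{\nu_{b,k}}(\kappa r)e^{ik\theta}$. The part that comes from $D$ is $O(|\log r|^{1/2}\|g_\gamma\|_{L^2})$ as $r\to0$, by Cauchy--Schwarz. Both decay exponentially at infinity. Hence $U\in L^2(\RR^2)$.

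\emph{Step 2: the equation.} Let $x_0\in X$ be any point. We claim that
\begin{equation}\label{e:local}
U(x)=\sum_{\gamma\in\cG(x_0,y_0)}G_\gamma(\kappa;x,y)\qquad\text{for $x$ near $x_0$, off those lines.}
\end{equation}
If the segment $[y_0,x_0]$ avoids $S$, then $F_0$ is already the term with $n=0$, and we set it aside. Otherwise $F_0$ has the form \eqref{e:wave} near $x_0$.

Consider a wave with source $p$, and let $\phi$ be the direction of $x_0-p$. Let $x$ be near $x_0$, with $\pm(\theta-\phi)>0$. We write $r\cosh u=e(\theta+iu)\cdot(x-p)$ and use Lemma \ref{l:D}(a),(b) to move the contour from $\theta+i\RR$ to $\phi\pm0+i\RR$. This gives
\begin{equation}\label{e:shift}
F(x)=h(x,x_0)\,h^\pm(x_0,p)\int e^{-\kappa e(\phi+iu)\cdot(x-p)}f(u,\phi\pm0)\,du ,
\end{equation}
where $h^\pm(x_0,p)$ is the one-sided limit of $h(x,p)$. The phase $e^{-i\alpha_b(\theta-\phi)}$ produced by the shift is part of $h(x,x_0)$. For $F_0$ the function $f$ is itself holomorphic and there is no such phase. Only finitely many sources and arrival directions occur, so one neighborhood of $x_0$ serves for all the waves.

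Call the wave $(\gamma,b)$ \emph{dependent} if $\gamma$ ends at $s_b$ and $e(\phi_\gamma)$ points from $s_b$ to $x_0$. Call all other waves, including $F_0$, \emph{leading}. For a leading wave, $f(\cdot,\phi+0)=f(\cdot,\phi-0)$. Take a leading wave, and let $s_{b_1},\dots,s_{b_m}$ be the solenoids on the open segment from $p$ to $x_0$, in order. Following this segment up to $s_{b_i}$ produces a dependent wave with source $s_{b_i}$, and following it up to $x_0$ produces a geodesic $\gamma'\in\cG(x_0,y_0)$. Every dependent wave and every element of $\cG(x_0,y_0)$ arises in this way from exactly one leading wave. It therefore suffices to show that these $m+1$ waves add up to $G_{\gamma'}$.

For $m=0$ this is \eqref{e:shift}. Let $m\ge1$. Passing $s_{b_1}$ on the left or on the right changes $\theta_{b_1}$ by $\mp\pi$, so
\[
h^\pm(x_0,p)=h^\pm(x_0,s_{b_1})\,e^{\pm i\pi\alpha_{b_1}}\,h(s_{b_1},p).
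\]
The amplitude arriving at $s_{b_1}$ is $g(u)=h(s_{b_1},p)e^{-\kappa|s_{b_1}-p|\cosh u}f(u,\phi)$. By \eqref{e:shift}, the sum of the first two waves is
\[
h(x,x_0)\,h^\pm(x_0,s_{b_1})\int e^{-\kappa e(\phi+iu)\cdot(x-s_{b_1})}\big(e^{\pm i\pi\alpha_{b_1}}g+V^{\pm}g\big)(u)\,du ,
\]
where $V^\pm$ is the limit of the vertex operator as the outgoing direction tends to $\phi\pm0$. By \eqref{e:plemelj} the bracket equals $Vg$ for both signs, where $V$ is the operator of the straight vertex. So the sum has the form \eqref{e:shift} of a leading wave with source $s_{b_1}$ and amplitude $Vg$. This is the amplitude that generates the next dependent wave. Induction on $m$ proves \eqref{e:local}.

The terms of \eqref{e:local} with $n\ge1$ form a uniformly convergent series of solutions of $(\pa+\kappa^2)f=0$. Thus $U$ extends across the lines, and $(\pa+\kappa^2)U=\delta_y$ on $X$.

\emph{Step 3: the boundary condition.} Near $s_b$, write $(r,\theta)=(r_b,\theta_b)$. The modes $k=0,-1$ of $U/h(\cdot,s_b)$ have the form
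\[
\big(c^I_{b,k}\,I_{\nu_{b,k}}(\kappa r)+2c^K_{b,k}\,K_{\nu_{b,k}}(\kappa r)\big)e^{ik\theta}.
\]
The series for the Bessel functions give
\begin{equation}\label{e:bv}
U^-=\kappa^{-\nu}c^K,\qquad U^+=\kappa^{\nu}(c^I-\Lambda c^K).
\end{equation}
Define $c\in\CC^{2N}$ by $c_{b,k}=\sum_\gamma\int\omega^*_{b,k}(\phi_\gamma+iu)\,g_\gamma(u)\,du$, where $\gamma$ runs over the geodesics ending at $s_b$. We claim that $c^I=c$ and $c^K=Tc$.

The $T$-parts of the waves with source $s_b$ contribute exactly $\sum_k2(Tc)_{b,k}K_{\nu_{b,k}}(\kappa r)e^{ik\theta}$ to $U/h(\cdot,s_b)$. Let $U'$ be the rest of this function. The waves with other sources have bounded covariant gradient near $s_b$, as one sees by differentiating \eqref{e:shift} at $x=x_0$. Since $h(\cdot,s_b)$ is parallel along the rays from $s_b$, they contribute $O(r)$ to $r\partial_rU'$.

It remains to treat the $D$-parts $f=D_b(\cdot,\theta-\phi_\gamma)*g_\gamma$. Put $z=\kappa r$ and $w=\theta+iu$, drop the index $b$, and write $c_k^\gamma=\int\omega_k^*g_\gamma$. By \eqref{e:comm} and Lemma \ref{l:D}(a), uniformly in $\theta$,
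\begin{equation}\label{e:small}
\begin{aligned}
\int e^{-z\cosh u}e^{-iw}f\,du&=-\tfrac{2\sin\pi\alpha}\pi K_{1-\alpha}(z)\,e^{-i\theta}\,c_0^\gamma+O\big(|\log z|^{1/2}\|g_\gamma\|_{L^2_+}\big),\\
\int e^{-z\cosh u}e^{iw}f\,du&=-\tfrac{2\sin\pi\alpha}\pi K_{\alpha}(z)\,c_{-1}^\gamma+O\big(|\log z|^{1/2}\|g_\gamma\|_{L^2_+}\big).
\end{aligned}
\end{equation}
Now $2\cosh u=e^{i\theta}e^{-iw}+e^{-i\theta}e^{iw}$, and $\frac{\sin\pi\rho}\pi\, zK_{1-\rho}(z)=(z/2)^\rho/\Gamma(\rho)+O(z)$ for $0<\rho<1$. Summing over $\gamma$, we get
\[
r\partial_rU'=\sum_{k=0,-1}c_{b,k}\frac{(\kappa r/2)^{\nu_{b,k}}}{\Gamma(\nu_{b,k})}e^{ik\theta}+O\big(r|\log r|^{1/2}\big).
\]
Since $\nu_{b,k}<1$, comparing the modes $k=0,-1$ proves the claim.

By \eqref{e:bv} and \eqref{e:T}, we have $U^-=(\Theta+\Pi\Lambda\kappa^{2\nu}\Pi)^{-1}\Pi\kappa^\nu c\in\cN$ and $\Pi U^+=\Theta U^-$. This is \eqref{e:bc}. Hence, for a test function $\varphi$ supported near $y_0$, the function $\int U\varphi(y)\,dy$ lies in the domain of $P$ and is mapped to $\varphi$ by $P+\kappa^2$. So $U=G(\kappa;\cdot,y)$, and \eqref{e:local} is the assertion.
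\end{proof}

\section{Moving the solenoids}\label{s:move}

Formula \eqref{e:Ggamma} does not continue directly to complex $\kappa$, because $e(w_j)\cdot v_j$ is not real when $(x,y)\ne(x_0,y_0)$. We now replace it by a formula with a real phase. An \emph{exponential polynomial} will mean a finite sum of terms $e^{\rho u+\rho'u'}$, with $\rho,\rho'$ real and with coefficients that are affine functions of $T(\kappa)$.

At a straight vertex let $\mathbf n=e(\phi+\frac\pi2)$. At a turn let $\mathbf n$ be the unit vector along $e(\phi')-e(\phi)$, so that
\begin{equation}\label{e:bisect}
\mathbf n\cdot e(\phi')=-\mathbf n\cdot e(\phi)>0 .
\end{equation}
In both cases put $\eta=\mathbf n\cdot(e(w')-e(w))$.

\begin{lemma}\label{l:vertex}
For real $\kappa\ge\kappa_0$, each vertex has an exponential polynomial $B$ such that
\begin{align*}
V&=B\cdot\frac{\kappa}{2\pi}\int_\RR e^{i\pi\alpha\sgn\sigma}e^{-\kappa\sigma\eta}\,d\sigma,\quad B(0,0)=1,&&\text{at a straight vertex of flux $\alpha$},\\
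V&=B\cdot\kappa\int_0^\infty e^{-\kappa\tau\eta}\,d\tau,\quad B=\eta V,&&\text{at a turn},\\
V&=B&&\text{at a jump}.
\end{align*}
\end{lemma}

\begin{proof}
The case of a jump is clear from \eqref{e:V}. At a turn, $\re\eta>0$ by \eqref{e:bisect}. Also $\eta$ is a linear combination of $e^{\pm iw}-e^{\pm iw'}$, so $\eta V$ is an exponential polynomial by \eqref{e:comm}.

At a straight vertex, $\eta=-i\xi$ with $\xi=\sinh u-\sinh u'=2\cosh\frac{u+u'}2\sinh\frac{u-u'}2$. The factor multiplying $B$ is then the distribution
\[
\cos(\pi\alpha)\,\delta(\xi)-\frac{\sin\pi\alpha}\pi\pv\frac1\xi .
\]
Its product with $e^{(\frac12-\alpha)(u-u')}\cosh\frac{u+u'}2$ is $D(u-u',0)$, and its product with $-\pi\xi/\sin\pi\alpha$ is $1$. So if $V^T$ denotes the sum in \eqref{e:V}, we may take
\[
B=e^{(\frac12-\alpha)(u-u')}\cosh\frac{u+u'}2-\frac{\pi\,\xi}{\sin\pi\alpha}V^T.\qedhere
\]
\end{proof}

Let $\gamma\in\cG(x_0,y_0)$ have positive length, $m$ straight vertices, $m'$ turns and $q$ corners, so that $n=m+q$. For
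\[
\varsigma=(\sigma,\tau)\in\Omega=\RR^m\times[0,\infty)^{m'},
\]
move each straight vertex by $\sigma_j\mathbf n_j$ and each turn by $\tau_j\mathbf n_j$. Move the endpoints to $y$ and $x$ as before. Write the new leg vectors as $\ell_j\,e(\phi_j+\psi_j)$, and put
\[
L(x,y,\varsigma)=\sum_j\ell_j,\qquad \varpi(\sigma)=e^{i\pi\sum_j\alpha_{(j)}\sgn\sigma_j}.
\]
Thus $L(x,y,(\sigma,0))=L_\gamma(x,y,\sigma)$.

We need two geometric facts. First, by \eqref{e:bisect}, no displacement decreases the component of the $j$-th leg along $e(\phi_j)$. So $\ell_j$ is bounded below and $|\psi_j|<\pi/2$, and both are smooth on $\Omega$ with bounded derivatives. (If $n=0$ we take $(x,y)$ close enough to $(x_0,y_0)$ for this to hold.)

Second, $L$ is convex in $\varsigma$, and $L(x_0,y_0,\cdot)$ attains its minimum $L_\gamma$ on $\Omega$ only at $0$. Indeed, it is at least the sum of the components just mentioned, and this sum exceeds $L_\gamma$ unless $\tau=0$. If $\tau=0$, equality forces every $\psi_j$ to vanish, and hence $\sigma=0$. Moving the endpoints changes $L$ by at most $|x-x_0|+|y-y_0|$. So $L$ grows linearly in $\varsigma$. Moreover, by convexity, for each $\epsilon>0$ there are $c>0$ and a neighborhood of $(x_0,y_0)$ on which
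\begin{equation}\label{e:convex}
\varsigma\cdot\partial_\varsigma L\ge L(x,y,\varsigma)-L(x,y,0)\ge c|\varsigma|\qquad\text{for }|\varsigma|\ge\epsilon .
\end{equation}

\begin{proposition}\label{p:exact}
Write $\prod_jB_j(u_j,u_{j-1})=\sum_\rho b_\rho(\kappa)e^{\rho\cdot u}$, a finite sum over $\rho\in\RR^{n+1}$. Then
\begin{equation}\label{e:exact}
G_\gamma(\kappa;x,y)=\frac{h_\gamma(x,y)}{4\pi}\,\frac{\kappa^{m+m'}}{(2\pi)^m}\int_\Omega\varpi(\sigma)\sum_\rho b_\rho(\kappa)\prod_{j=0}^n2e^{-i\rho_j\psi_j}K_{\rho_j}(\kappa\ell_j)\,d\varsigma .
\end{equation}
The right side is holomorphic for $\re\kappa\ge\kappa_0$. There it is bounded, together with each derivative in $(x,y)$, by a power of $|\kappa|$ times $\exp\big(-\re\kappa\,(L_\gamma-|x-x_0|-|y-y_0|)\big)$.
\end{proposition}

\begin{proof}
Insert Lemma \ref{l:vertex} into \eqref{e:Ggamma}. Multiplying by $e^{-\kappa\sigma\eta}$ adds $\sigma\mathbf n$ to the incoming leg vector and subtracts it from the outgoing one, and likewise for $\tau$. The integrals in the $u_j$ then decouple and are given by \eqref{e:K}.

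To justify the change in the order of integration, insert a factor $e^{-\epsilon\sum|\sigma_j|}$, which makes all the integrals absolutely convergent. In the coordinates $\sinh u_j$, the variables $\xi$ of the different straight vertices are independent linear forms. So the product of the regularized kernels converges in $\mathcal S'$ as $\epsilon\to0$, while the rest of the integrand in \eqref{e:Ggamma} is a Schwartz function. In \eqref{e:exact} the limit is taken by dominated convergence.

Convergence and the bounds follow from the linear growth of $L$, Lemma \ref{l:T}, and the standard fact \cite[10.40.2]{DLMF} that $2e^zK_\rho(z)$ is a classical symbol in $\re z\ge0$, $|z|\ge c>0$, with leading term $\sqrt{2\pi/z}$.
\end{proof}

\begin{proposition}\label{p:asym}
For $\re\kappa=\kappa_0$, $|\kappa|\to\infty$, and $(x,y)$ near $(x_0,y_0)$,
\begin{equation}\label{e:asym}
G_\gamma\sim\sum_{\mu\in\cE}\kappa^{\frac{m-q-1}2-\mu}\int_{\RR^m}e^{-\kappa L_\gamma(x,y,\sigma)}\varpi(\sigma)\,a_\mu(x,y,\sigma)\,d\sigma ,
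\end{equation}
and the expansion may be differentiated in $(x,y)$. The $a_\mu$ are smooth. They are supported in any prescribed neighborhood of $\sigma=0$, provided $(x,y)$ is close enough to $(x_0,y_0)$, and
\begin{equation}\label{e:a0}
a_0(x_0,y_0,0)=\frac{h_\gamma}{4\pi}\,(2\pi)^{\frac{q+1-m}2}\prod_{i=1}^qd_i\prod_{j=0}^nl_j^{-1/2}.
\end{equation}
At $(x_0,y_0)$, with $c_0$ as in Theorem \ref{t:main},
\begin{equation}\label{e:asym2}
G_\gamma\sim e^{-\kappa L_\gamma}\sum_{\mu\in\cE}c_\mu\,\kappa^{-\frac{q+1}2-\mu}.
\end{equation}
\end{proposition}

\begin{proof}
The integrand in \eqref{e:exact} is $\varpi e^{-\kappa L}$ times a polyhomogeneous symbol of order $-(n+1)/2$ in $\kappa$. Split it by a cutoff equal to $1$ for $|\varsigma|\le\epsilon$ and supported in $|\varsigma|\le2\epsilon$.

On the outer piece, integrate by parts with the vector field $(\varsigma\cdot\partial_\varsigma L)^{-1}\varsigma\cdot\partial_\varsigma$, using \eqref{e:convex}. This field is tangent to the faces of every orthant, and $\varpi$ is constant on each orthant, so there are no boundary terms. The coefficients grow at most polynomially in $\varsigma$, and $e^{-\kappa_0L}$ decays exponentially. Hence this piece is $O(|\kappa|^{-\infty})$, with all derivatives in $(x,y)$.

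On the inner piece $\partial_{\tau_j}L>0$, since its value at $(x_0,y_0,0)$ is $\eta_j(0,0)>0$. Repeated integration by parts in each $\tau_j$ leaves only the boundary terms at $\tau=0$, the first of which carries the factor $(\kappa\,\partial_{\tau_j}L)^{-1}$. This proves \eqref{e:asym}, with order $m-\frac{n+1}2=\frac{m-q-1}2$. At $(x_0,y_0,0)$ all the $\psi_j$ vanish, and $\sum_\rho b_\rho=\prod_jB_j(0,0)$. Since $B(0,0)/\eta(0,0)=V(0,0)$ at a turn, we obtain \eqref{e:a0}.

For \eqref{e:asym2} we may assume $m\ge1$. Number all the vertices and the two endpoints consecutively, and set $\sigma_j=0$ at the corners and endpoints. Then
\[
L_\gamma(x_0,y_0,\sigma)-L_\gamma=H(\sigma)+O(|\sigma|^4),\qquad H(\sigma)=\sum_{j=0}^n\frac{(\sigma_{j+1}-\sigma_j)^2}{2l_j},
\]
and $H$ is positive definite. Use polar coordinates in $\sigma$, taking $\varrho=(L_\gamma(x_0,y_0,\sigma)-L_\gamma)^{1/2}$ as the radial variable. Since $\varpi$ depends only on the angle, each integral in \eqref{e:asym} becomes
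\[
e^{-\kappa L_\gamma}\int_0^\infty e^{-\kappa\varrho^2}\varrho^{m-1}g(\varrho)\,d\varrho,\qquad g\in\CI_c([0,\infty)).
\]
The last integral is the Laplace transform of $\frac12t^{m/2-1}g(\sqrt t)$. It therefore has an expansion in the powers $\kappa^{-(m+j)/2}$, $j\ge0$, whose first term is $\kappa^{-m/2}a_\mu(x_0,y_0,0)\int\varpi e^{-H}d\sigma$.

The Gaussian integral factors over the sides. Consider a side of length $L_i$ with $m_i$ straight vertices. The function
\[
\sqrt{2\pi L_i}\,\prod_j(2\pi l_j)^{-1/2}e^{-(\sigma_{j+1}-\sigma_j)^2/2l_j},
\]
with the product over its legs, is the joint density of the Brownian bridge at those vertices. So the side contributes $(2\pi)^{m_i/2}L_i^{-1/2}\,\Xi_i\prod_jl_j^{1/2}$. Together with \eqref{e:a0}, this gives the stated value of $c_0$.
\end{proof}

\section{The Aharonov--Bohm wave propagator}\label{s:prop}

\begin{proof}[Proof of Theorem \ref{t:main}]
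Let $E_\gamma$ be the inverse Laplace transform of $G_\gamma$. For $n=0$ it is the free kernel $\frac1{2\pi}h_\gamma(x,y)(t^2-|x-y|^2)_+^{-1/2}$. For the constant path this is smooth near every $(t_0,x_0,x_0)$ with $t_0>0$. By Proposition \ref{p:exact}, every other $E_\gamma$ is a smooth function of $(x,y)$ with values in distributions in $t$, and it vanishes for $t<L_\gamma-|x-x_0|-|y-y_0|$. So $\sum E_\gamma$ is finite for bounded $t$.

By the spectral theorem, the Laplace transform of $1_{t>0}E$ is $G$. Given $t_1>0$, pair
\[
1_{t>0}E-\sum_{L_\gamma\le4t_1}E_\gamma
\]
with a test function $\varphi_1(x)\varphi_2(y)$ supported near $(x_0,y_0)$. The Laplace transform of the result is polynomially bounded for $\re\kappa\ge\kappa_0$. For large $t_1$ it is $O(e^{-\kappa t_1})$ on the real axis, by Proposition \ref{p:res} and \eqref{e:tail}. By Lemma \ref{l:laplace} the result vanishes for $t<t_1$. Hence $E=\sum E_\gamma$.

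Inverting \eqref{e:asym} gives
\[
E_\gamma\sim\sum_{\mu\in\cE}\int_{\RR^m}\chi_+^{\frac{q-m-1}2+\mu}\big(t-L_\gamma(x,y,\sigma)\big)\,\varpi(\sigma)\,a_\mu(x,y,\sigma)\,d\sigma .
\]
The Fourier transform of $\chi_+^{p-1}$ is $(i\lambda)^{-p}$ for $\lambda\ne0$, so asymptotic summation gives (i). The support in $\sigma$ may be taken arbitrarily small, so $E_\gamma$ is smooth near $(t_0,x_0,y_0)$ whenever $t_0\ne L_\gamma$. Inverting \eqref{e:asym2} gives (ii).

Under the hypothesis of (iii), the first and last legs do not depend on $\sigma$. So $L_\gamma(x,y,\sigma)-L_\gamma(x,y,0)$ is independent of $(x,y)$, and the proof of \eqref{e:asym2} applies with $(x,y)$ as a smooth parameter. Finally, $\gamma$ deforms into an element of $\cG(x,y)$ with the same types of vertices. The contour shift in \eqref{e:shift}, applied to $u_n$ and in the same way to $u_0$, crosses no pole. It shows that $G_\gamma(\kappa;x,y)$ is unchanged when the base point is moved to $(x,y)$. So the formula for $c_0$ holds at $(x,y)$.
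\end{proof}

\begin{remark}\label{r:yang}
Take $N=1$ and $\cN=0$. Let $x=(r_1,\theta_1)$ and $y=(r_2,\theta_2)$ in polar coordinates, with $\theta_1-\theta_2\not\equiv\pi$ modulo $2\pi$. The geodesic through the solenoid has $\phi-\phi'=\theta_1-\theta_2-\pi$. So the diffracted wave is $\int e^{i\lambda(t-r_1-r_2)}a\,d\lambda$, where $a$ has principal part
\[
\frac{d}{4\pi i\lambda\sqrt{r_1r_2}}=-\frac1{4\pi^2i}\cdot\frac{\sin\pi\alpha}{2\sqrt{r_1r_2}}\cdot\frac{e^{-i\theta_1}+e^{i\theta_2}}{\cos\theta_1+\cos\theta_2}\cdot\lambda^{-1}.
\]
This is the symbol in the arXiv version of \cite{Y21}, apart from the normalizing constant $(4\pi^2i)^{-1}$, which is not carried there.
\end{remark}

\begin{remark}
By Lemma \ref{l:T}, the diffraction coefficients depend on $\cN$ but not on $\Theta$. Since $T_0$ has rank $\dim\cN$, every non-Friedrichs extension changes the \emph{principal} symbol. For example, for $N=1$, $\cN=\CC^2$ and $\beta=\phi-\phi'$,
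\[
d=\frac{\sin\pi\alpha}{\pi}\Big(1-e^{-i\beta}-\frac1{1-e^{i\beta}}\Big).
\]
The forward coefficients $\Xi$, by contrast, are the same for all extensions.
\end{remark}

\begin{remark}
A side with one straight vertex has $\Xi=\cos\pi\alpha$. For two straight vertices and legs of lengths $l_0,l_1,l_2$, the arcsine formula for the signs of two Gaussian variables gives
\[
\Xi=\cos\pi\alpha_{(1)}\cos\pi\alpha_{(2)}-\frac2\pi\sin\pi\alpha_{(1)}\sin\pi\alpha_{(2)}\,\arcsin\sqrt{\frac{l_0l_2}{(l_0+l_1)(l_1+l_2)}} .
\]
So $\Xi$ is not a product of one-solenoid factors. Suppose now that $m$ solenoids of flux $\alpha$ divide a side into equal parts. Among the $m+1$ cyclic shifts of the increments of $\mathsf B$, the number of positive values $\mathsf B(t_j)$ almost surely takes each of the values $0,\dots,m$ once. This is Sparre Andersen's uniform law \cite{SA}, and it gives
\[
\Xi=\frac{\sin\big((m+1)\pi\alpha\big)}{(m+1)\sin\pi\alpha}.
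\]
The leading singularity along such a side vanishes exactly when $(m+1)\alpha$ is an integer. The factor $1/(m+1)$ has a classical counterpart for equally spaced knife edges \cite{Bo}.
\end{remark}

\section{The wave trace}\label{s:trace}

Let $\cB\supset S$ be a large disc. The operator $1_\cB(P+\kappa^2)^{-1}$ is Hilbert--Schmidt, because $\dom_{\max}$ lies in $H^2$ plus a finite-dimensional space. So
\[
\cW(t)=\Tr\big[1_\cB\big(\cos t\sqrt P-\cos t\sqrt{-\Delta}\big)1_\cB\big]
\]
is a well-defined distribution. We consider it for $0<t<\dist(S,\RR^2\setminus\cB)$. The proof below shows that it does not depend on $\cB$ in this range, which defines $\cW$ for all $t>0$.

For real $\kappa\ge\kappa_0$ put
\[
H^{\rm reg}(x,y)=\frac{G(\kappa;x,y)}{h(x,y)}-\frac{K_0(\kappa|x-y|)}{2\pi},\qquad \cR(\kappa)=\int_XH^{\rm reg}(x,x)\,dx .
\]
By Proposition \ref{p:res}, $H^{\rm reg}$ is smooth near the diagonal of $X\times X$ and solves the Helmholtz equation in each variable. For a closed geodesic with $n$ legs, indexed modulo $n$, put
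\[
Z_\gamma(\kappa)=h_\gamma\int_{\RR^n}e^{-\kappa\sum_jl_j\cosh u_j}\prod_jV_j(u_j,u_{j-1})\,du .
\]
The product of distributions makes sense because at least one vertex is a corner. The next proof follows an idea from the theory of tau functions \cite{SMJ}, namely that derivatives of a determinant can be read off from the Green function at the branch points.

\begin{proposition}\label{p:det}
After increasing $\kappa_0$, there is a constant $c$ such that
\begin{equation}\label{e:det}
2\kappa\,\cR(\kappa)=\frac c\kappa+\partial_\kappa\log\det{}_{\cN}\big(\Theta+\Pi\Lambda\kappa^{2\nu}\Pi\big)-\sum_{\gamma\ \mathrm{closed}}\frac{\partial_\kappa Z_\gamma}{\rep(\gamma)} .
\end{equation}
The terms with $L_\gamma>t$ have sum $O(e^{-\kappa t/4})$.
\end{proposition}

\begin{proof}
Define a $2N\times2N$ matrix $Q(\kappa)$ by
\[
Q_{(a,k),(b,k')}=\sum_\gamma h_\gamma\int\omega^*_{a,k}(w_n)\,e^{-\kappa\sum_jl_j\cosh u_j}\prod_{j=1}^nD_j\;\omega_{b,k'}(w_0)\,du ,
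\]
where $\gamma$ runs over the geodesics from $s_b$ to $s_a$ without jumps, and $D_j$ is the first term of \eqref{e:V} at the $j$-th vertex. The terms are holomorphic for $\re\kappa\ge\kappa_0$. They obey \eqref{e:bound} with $\re\kappa$ in place of $\kappa$, by the same proof. These bounds and Cauchy's estimates justify the rearrangements and differentiations below, and they give the tail estimate.

\emph{The Friedrichs extension.} Let $H_a$ be the function $H^{\rm reg}$ of the single solenoid $s_a$. It is $O(|\log r_a|)$ on the diagonal near $s_a$ and decays exponentially. By scaling, its integral over the diagonal is a constant times $\kappa^{-2}$.

Put $H=H^{\rm reg}-\sum_aH_a$. Identify $\RR^2$ with $\CC$, and let $\partial_x,\partial_y$ be the holomorphic derivatives in the two arguments. Set $g(z)=H(z,z)$ and $J(z)=(\partial_x\partial_yH)(z,z)$. The Helmholtz equations give $\bar\partial J=\frac{\kappa^2}4\partial g$, and hence
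\begin{equation}\label{e:div}
g=\partial(zg)-\frac4{\kappa^2}\,\bar\partial(zJ).
\end{equation}

If $z$ is not on a line through two solenoids, then $g(z)$ is the sum of the terms $G_\gamma(\kappa;z,z)$ with at least two vertices. The function $J$ is given by the same sum with $-\frac{\kappa^2}4e^{-iw_n}e^{-iw_0}$ inserted in the integrand. Both decay exponentially at infinity.

Let $z=s_a+re^{i\theta}$ with $r\to0$. Then $g=O(|\log r|)$ by Cauchy--Schwarz. To estimate $J$, apply the first identity in \eqref{e:comm} at the two end vertices, as in \eqref{e:small}. Up to errors $O(|\log r|^{1/2})$,
\begin{itemize}
\item a last vertex at $s_a$, together with the last leg, becomes $-\frac{2\sin\pi\alpha_a}\pi K_{1-\alpha_a}(\kappa r)e^{-i\theta}\,\omega^*_{a,0}$;
\item a first vertex at $s_a$, together with the first leg, becomes $\frac{2\sin\pi\alpha_a}\pi K_{\alpha_a}(\kappa r)\,\omega_{a,-1}$.
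\end{itemize}
An end vertex at another solenoid gives a bounded factor. So only the geodesics with both end vertices at $s_a$ contribute to order $1/r$. Since $4K_\alpha(\kappa r)K_{1-\alpha}(\kappa r)\sim2\pi/(\kappa r\sin\pi\alpha)$, we get
\[
J(z)=\frac{\kappa\sin\pi\alpha_a}{8\pi^2}\,\frac{Q_{(a,0),(a,-1)}}{z-s_a}+o(1/r).
\]
Integrating \eqref{e:div} by Stokes' theorem gives
\[
2\kappa\int_Xg=\sum_as_a\,\frac{\sin\pi\alpha_a}\pi\,Q_{(a,0),(a,-1)} .
\]

A geodesic from $s_a$ to itself is a closed geodesic with a marked vertex. By \eqref{e:comm}, its term on the right is the integral $Z_\gamma$ with $p_j(e^{-iw_{j-1}}-e^{-iw_j})$ inserted, where $p_j=s_a$ is the marked vertex. Each closed geodesic therefore contributes $1/\rep(\gamma)$ times $Z_\gamma$ with the insertion
\[
\sum_jp_j(e^{-iw_{j-1}}-e^{-iw_j})=\sum_j(p_{j+1}-p_j)e^{-iw_j}=\sum_jl_j(\cosh u_j+\sinh u_j).
\]
The $\sinh$ terms integrate to zero, because $\sum_j\partial_{u_j}$ annihilates $\prod_jD_j$. The $\cosh$ terms give $-\partial_\kappa Z_\gamma$. This proves \eqref{e:det} for $\cN=0$.

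\emph{General extensions.} Repeat the proof of Proposition \ref{p:res} with $T=0$, replacing $F_0$ by the wave with source $s_b$ and amplitude $\omega_{b,k}$. This gives an $L^2$ solution of $(\pa+\kappa^2)\psi=0$ for which $c^K$ is the $(b,k)$-th basis vector and $c^I=Qc^K$. Let $\Psi v$ be the combination of these solutions with $\psi^-=v$. By \eqref{e:bv},
\[
(\Psi v)^+=-Mv,\qquad M=\kappa^\nu(\Lambda-Q)\kappa^\nu .
\]
Let $P_F$ be the Friedrichs extension. Green's formula \eqref{e:green} gives
\[
\big((P_F+\kappa^2)^{-1}\varphi\big)^+=\frac1{4\pi}\Psi^*\varphi,\qquad \partial_\kappa M=\frac{2\kappa}{4\pi}\Psi^*\Psi .
\]
Imposing \eqref{e:bc}, we obtain Krein's formula
\[
(P+\kappa^2)^{-1}-(P_F+\kappa^2)^{-1}=\frac1{4\pi}\Psi(\Theta+\Pi M\Pi)^{-1}\Pi\Psi^* .
\]
The trace of this finite rank operator is $\frac1{2\kappa}\partial_\kappa\log\det_\cN(\Theta+\Pi M\Pi)$. By \eqref{e:T},
\[
\log\det{}_\cN(\Theta+\Pi M\Pi)=\log\det{}_\cN\big(\Theta+\Pi\Lambda\kappa^{2\nu}\Pi\big)-\sum_{p\ge1}\frac1p\Tr(TQ)^p .
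\]
Finally, expand each $V_j$ in $\sum_\gamma Z_\gamma/\rep(\gamma)$ into its $D$-part and its $T$-part. The terms with no $T$-part form the Friedrichs sum. Those with $p\ge1$ of them add up to $\frac1p\Tr(TQ)^p$, since both expressions count each cyclic word with weight one over the order of its symmetry group. This proves \eqref{e:det}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:trace}]
Let $\cR_\cB$ be defined like $\cR$, with the integral restricted to $\cB$. Let $\mathfrak m$ be the difference of the traces of the spectral measures of $P$ and $-\Delta$, each cut off by $1_\cB$ on both sides. Then $\cW=\int\cos(t\sqrt\lambda)\,d\mathfrak m(\lambda)$, and the resolvent identity gives
\[
\cR_\cB(\kappa)-\cR_\cB(\kappa_0)=(\kappa_0^2-\kappa^2)\int\frac{d\mathfrak m(\lambda)}{(\kappa^2+\lambda)(\kappa_0^2+\lambda)} .
\]
So $\kappa\cR_\cB$ extends with polynomial bounds to $\re\kappa\ge\kappa_0$. It is the Laplace transform of a distribution that equals $\cW$ for $t>0$. By \eqref{e:bound}, $\kappa(\cR-\cR_\cB)=O(e^{-\kappa t_1})$ on the real axis for every $t_1<\dist(S,\RR^2\setminus\cB)$.

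Section \ref{s:move} applies to $Z_\gamma$ without change, except that there are now $n$ legs, $q$ sides and no endpoints. Thus $Z_\gamma$ is the Laplace transform of a distribution $z_\gamma$ supported in $t\ge L_\gamma$, and
\[
Z_\gamma\sim e^{-\kappa L_\gamma}\sum_{\mu\in\cE}c''_\mu\,\kappa^{-\frac q2-\mu},\qquad c_0''=(2\pi)^{\frac q2}\,h_\gamma\prod_{i=1}^q\frac{d_i\,\Xi_i}{\sqrt{L_i}} .
\]
The first two terms on the right of \eqref{e:det} have convergent expansions in negative powers of $\kappa$, as in Lemma \ref{l:T}. Their inverse Laplace transforms are therefore smooth for $t>0$, and they do not depend on $\cB$.

Apply Lemma \ref{l:laplace} to $\kappa\cR_\cB$ minus one half of a sufficiently long truncation of the right side of \eqref{e:det}. In the stated range of $t$, it shows that $\cW$ is the sum of a smooth function independent of $\cB$ and of the distributions
\[
\cW_\gamma=\frac{t\,z_\gamma(t)}{2\rep(\gamma)} .
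\]
The expansion of $Z_\gamma$ now gives that of $\cW_\gamma$, with $c_0'=\frac12L_\gamma^0\,c_0''$.
\end{proof}

\begin{remark}
The expansions in Theorem \ref{t:main} are local in $X\times X$, and we make no claim of uniformity as $x$ or $y$ tends to a solenoid. In both theorems a leading coefficient may vanish, and the contributions of different geodesics of equal length may cancel.
\end{remark}

\end{document}
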